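\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assump}{Assumption}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp Lieb--Oxford constant and the uniform electron gas in one dimension: Riesz interactions with small exponent}
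\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lieb--Oxford inequality for particles on the line with the Riesz interaction $|x|^{-s}$. Its best constant is conjectured to be given by the energy of the uniform electron gas. We prove this conjecture for all $s$ in an interval $(0,s_0]$, where the constant is $|\zeta(s)|$. We first regard the particles as the steps of a monotone height function. The inequality then says that the singular Euler--Maclaurin expansion, used by Luo, Xiang and Yip for epitaxial surfaces, has a non-negative remainder. We obtain this sign from a doubling inequality for the harmonics of the height function. To our knowledge, this is the first exact value of the Lieb--Oxford constant for a Riesz exponent $s>0$ in any dimension. The range $s_0<s<1$ remains open.
\end{abstract}

\section{Introduction}

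In density functional theory, the repulsion between electrons is written as the classical energy of their density plus a correction, called the indirect energy. Lower bounds on this correction enter the proof of stability of matter and the design of approximate functionals. Let $\PP$ be a probability measure on $(\R^d)^N$, and let its density $\rho$ be the sum of its $N$ marginals. For $0<s<d$, the indirect energy is
\begin{equation}
E_{\rm ind}[\PP]=\int\sum_{i<j}\frac{1}{|x_i-x_j|^{s}}\dd\PP-\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|^s}\dd x\dd y .
\end{equation}
The Lieb--Oxford constant $c_{\rm LO}(s,d)$ is the smallest number such that
\begin{equation}
E_{\rm ind}[\PP]\ge -c_{\rm LO}(s,d)\int\rho^{1+s/d}\dd x\qquad\text{for all $N$ and all $\PP$.}
\end{equation}
The energy $e_{\rm UEG}(s,d)$ of the uniform electron gas is the limit, as $N\to\infty$, of the infimum of $E_{\rm ind}/N$ over states whose density is the indicator function of a cube of volume $N$. Thus $c_{\rm LO}\ge-e_{\rm UEG}$. Levy and Perdew \cite{LP}, Odashima and Capelle \cite{OC}, and R\"as\"anen et al.\ \cite{RPCP} proposed that the uniform gas is the worst case:
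\begin{equation}\label{eq:conj}
c_{\rm LO}(s,d)=-e_{\rm UEG}(s,d).
\end{equation}
See Lewin et al.\ \cite{LLS18} for the formulation with general $s$ and $d$.

For the Coulomb case $(s,d)=(1,3)$, Lieb \cite{Lieb} proved the inequality with the constant $8.52$. This was lowered to $1.68$ by Lieb and Oxford \cite{LO}, to $1.64$ by Chan and Handy \cite{CH}, and to $1.58$ by Lewin et al.\ \cite{LLS22}. Very recently P\'alsson \cite{Pal} reached the ion-sphere value $1.4508$ and showed that it is not optimal. The Wigner crystal gives the lower bound $1.4442$ \cite{CP,LLS19}. Optimizers with a fixed number of particles were studied by Di Marino and Lelotte \cite{DL} and by Rosenzweig \cite{Ros}, who lists the sharp constants as an open problem.

On the line, the best state with a given density is known: consecutive particles are separated by one unit of mass. This was predicted by Seidl \cite{Seidl} and proved by Colombo et al.\ \cite{CDD}. It does not identify the worst density. One-dimensional bounds for various potentials were given by Laestadius and Faulstich \cite{LF}, using a decomposition of Hainzl and Seiringer \cite{HS}. Work of Di Marino on the one-dimensional problem has been announced (see \cite[Remark 2.3]{LLS18}), but we have not seen it.

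Our starting point comes from crystal growth. Extending a derivation of Xiang \cite{Xiang}, Luo, Xiang and Yip \cite{LXY} describe a train of surface steps by the step position as a function of the height. The interaction of the steps is then a Riemann sum for a singular integral. The Euler--Maclaurin formula splits it into a non-local term, a local term with coefficient $\zeta(s)$, and a remainder. They show, at the level of forces, that the remainder is negligible for analytic surfaces as the step height tends to zero. They analyze the non-local energy through both a kernel and a Fourier representation.

In this paper, we use this description for electrons. The non-local term becomes the Hartree energy, and the local term becomes $\zeta(s)\int\rho^{1+s}$. Conjecture \eqref{eq:conj} then asserts that the remainder has a sign, for every profile and at a fixed step height. We prove this for all sufficiently small $s$, with a threshold that depends neither on the density nor on the number of particles.

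\section{Main results}

From now on $d=1$, $0<s<1$ and $p=1+s$. Recall that $\zeta(s)=\lim_{T\to\infty}\big(\sum_{1\le k\le T}k^{-s}-\int_0^Tt^{-s}\dd t\big)<0$.

\medskip
\textbf{(i) The sharp constant.}

\begin{thm}[sharp Lieb--Oxford inequality]\label{thm:LO}
There is $s_0\in(0,\frac12]$ with the following property. If $0<s\le s_0$, then for every $N\ge1$ and every probability measure $\PP$ on $\R^N$ with density $\rho\in L^{1+s}(\R)$,
\begin{equation}\label{eq:LO}
E_{\rm ind}[\PP]\ge\zeta(s)\int_\R\rho^{1+s}\dd x .
\end{equation}
Moreover, $c_{\rm LO}(s,1)=-e_{\rm UEG}(s,1)=|\zeta(s)|$.
\end{thm}

The proof is effective, but we have not computed $s_0$, and the value it gives is small. We make no claim about \eqref{eq:conj} for $s_0<s<1$ or for $d\ge2$.

\medskip
\textbf{(ii) Sign of the Euler--Maclaurin remainder.}
We deduce Theorem \ref{thm:LO} from a statement in the periodic setting.

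\begin{assump}[periodic profile]\label{as}
The density $\rho$ is smooth, positive and $P$-periodic, and $M=\int_0^P\rho\dd x$ is an integer.
\end{assump}

Let $h(x)=\int_0^x\rho$ be the height function and $x(h)$ its inverse. Define
\begin{align}
\Phi(t)&=\int_0^M\big(x(h+t)-x(h)\big)^{-s}\dd h,\\
\cD[\rho]&=\lim_{T\to\infty}\Big(\sum_{1\le k\le T}\Phi(k)-\int_0^T\Phi(t)\dd t\Big)-\zeta(s)\int_0^P\rho^p\dd x.
\end{align}
The sum is the mean energy of a step train, and the integral is its continuum counterpart.

\begin{thm}[remainder: small exponents]\label{thm:EM}
Suppose that Assumption \ref{as} holds. If $0<s\le s_0$, then $\cD[\rho]\ge0$, with equality only for constant $\rho$.
\end{thm}

For a special class of profiles, no restriction on $s$ is needed.

\begin{thm}[remainder: holomorphic profiles]\label{thm:inner}
Suppose that Assumption \ref{as} holds and that $\E^{2\pi\I h}$ has no negative Fourier modes. Then $\cD[\rho]\ge0$ for all $0<s<1$.
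\end{thm}

To prove these results, we expand $\cD$ in the harmonics $\E^{2\pi\I jh}$, as in Haldane's description of one-dimensional fluids \cite{Hal}. Each harmonic contributes its $H^{p/2}$ energy minus the local approximation of that energy. For $s=0$, this difference is twice the energy of the negative Fourier modes, by the degree formula for $H^{1/2}$ maps \cite{BN}. For $s>0$, it can be negative. We show that the loss is only $O(s)$ times the energy of negative modes. This is enough for harmonics up to order $J=s^{-7}$. The higher ones are summed and estimated in the height variable.

Section \ref{sec:form} gives two representations of $\cD$. Section \ref{sec:doub} proves the doubling inequality and Theorem \ref{thm:inner}. Section \ref{sec:coer} shows that the gain in this inequality controls the variation of $\rho$, and Section \ref{sec:high} treats the high harmonics. Theorems \ref{thm:EM} and \ref{thm:LO} are proved in Section \ref{sec:end}.

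All identities below hold for $0<s<1$. Estimates written with $\lesssim$, $c$ or $C$ are for $0<s\le\frac12$, and their constants are absolute. Assumption \ref{as} is in force unless we speak of a state $\PP$.

\section{Formulations of the remainder}\label{sec:form}

It is convenient to give a step the height $2\pi$. Let $\varphi=2\pi h$ and $v=\varphi'$. Let $X(\theta)$ be the inverse of $\varphi$, and put $w=X'$ and $\ell=X(\theta+t)-X(\theta)$. Integrals in $\theta$ without limits run over one period $(0,2\pi M)$, so that $\int w^{-s}\dd\theta=\int_0^Pv^p\dd x$. Set
\[
\sigma(t)=\int w(\theta)w(\theta+t)\,\ell^{-2-s}\dd\theta-t^{-2-s}\int w^{-s}\dd\theta .
\]
If $\psi$ is continuous and $|\psi(t)|$ is bounded by a multiple of $\min(t,t^2)$, a change of variables gives
\begin{equation}\label{eq:euler}
\int_0^\infty\psi\sigma\dd t=\int_0^P\!\!\int_a^\infty\frac{\psi(\varphi(b)-\varphi(a))}{(b-a)^{2+s}}\dd b\dd a-\int_0^\infty\frac{\psi(t)}{t^{2+s}}\dd t\int_0^Pv^p\dd x .
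\end{equation}

We measure the variation of the density by the gap in Jensen's inequality. For an interval $I$ on which $w$ has mean $w_I$, let
\[
\cG(I)=\int_Iw^{-s}\dd\theta-|I|w_I^{-s},\qquad H(t)=\int\cG([\theta,\theta+t])\dd\theta,\qquad \Delta(t)=\frac{H(t)}t .
\]
By convexity, $\cG$ is non-negative and superadditive on adjacent intervals. Hence $\cG$ is monotone under inclusion, and $H$ is superadditive and non-decreasing. The function $\Delta(t)=\int[w^{-s}-(\ell/t)^{-s}]\dd\theta$ is bounded, extends smoothly and evenly to $\R$, and vanishes at $0$. Differentiating $\int\ell^{-s}\dd\theta$ once at each end of the interval, we find
\begin{equation}\label{eq:sigma}
(t^{-s}\Delta)''=-sp\,\sigma .
\end{equation}
So $\sigma=O(t^{-s})$ at $0$. At infinity, $\sigma=O(t^{-2-s})$ and $(t^{-s}\Delta)'=O(t^{-1-s})$. Consequently, if $\psi\in C^2[0,\infty)$ has $\psi'$ bounded and $\psi''$ integrable, then
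\begin{equation}\label{eq:parts}
\int_0^\infty\psi\sigma\dd t=-\frac1{sp}\int_0^\infty\psi''\,t^{-s}\Delta\dd t .
\end{equation}
In particular, $\int\sigma=\int t\sigma=0$.

Let $\{\mu\}$ denote the fractional part of $\mu$, and define the non-decreasing continuous functions
\begin{equation}\label{eq:psi0}
\Psi(\mu)=\mu-\{\mu\}(1-\{\mu\}),\qquad \psi_0(t)=\pi^2\Psi\Big(\frac t{2\pi}\Big)=\frac{\pi t}2-\sum_{j\ge1}\frac{1-\cos jt}{j^2}.
\end{equation}

\begin{prop}[kernel-based representation]\label{prop:kernel}
For every state $\PP$ with density $\rho\in L^p(\R)$,
\begin{equation}\label{eq:state}
E_{\rm ind}[\PP]\ge-\frac{sp}2\iint_{a<b}\frac{\Psi\big(\int_a^b\rho\big)}{(b-a)^{2+s}}\dd a\dd b .
\end{equation}
Under Assumption \ref{as},
\begin{equation}\label{eq:D}
\cD[\rho]=|\zeta(s)|\int_0^P\rho^p\dd x-\frac{sp}2\int_0^P\!\!\int_a^\infty\frac{\Psi\big(\int_a^b\rho\big)}{(b-a)^{2+s}}\dd b\dd a=-\frac{sp}{2\pi^2}\int_0^\infty\psi_0\sigma\dd t.
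\end{equation}
\end{prop}

\begin{proof}
1. The Hartree term is finite by the Hardy--Littlewood--Sobolev inequality. As in \cite{HS}, write
\[
|x-y|^{-s}=sp\iint_{a<b}\mathbf 1_{\{x,y\in[a,b]\}}(b-a)^{-2-s}\dd a\dd b .
\]
Let $n$ be the number of particles in $[a,b]$, with mean $\mu=\int_a^b\rho$. Since $n$ is an integer, its variance is at least $\{\mu\}(1-\{\mu\})$ (Yamada's bound \cite{Yam}). Thus $\mathbb E[n(n-1)]-\mu^2\ge-\Psi(\mu)$, which gives \eqref{eq:state}.

2. In the height variable, the term subtracted in the middle of \eqref{eq:D} is $\frac12\int_0^\infty\Psi\Phi''\dd t$. We have $\Psi=t^2$ near $0$ and $\Psi''=2-2\sum_{k\ge1}\delta_k$. Two integrations by parts turn this term into $\lim_{T\to\infty}(\int_0^T\Phi-\sum_{k\le T}\Phi(k))$. The same calculation with $t^{-s}$ in place of $\Phi$ gives $\frac{sp}2\int_0^\infty\Psi t^{-2-s}\dd t=|\zeta(s)|$. The last equality is now \eqref{eq:euler}.
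\end{proof}

We call $f:\R\to\mathbb C$ a \emph{phase} if it is smooth, $|f|=1$, and $f(x+P)/f(x)$ is constant. Norms and inner products are those of $L^2(0,P)$, antilinear in the first slot. On functions with a given multiplier, $D=-\I\partial_x$ is self-adjoint and has discrete spectrum. Let $\Pi_-$ be the projection onto its negative spectrum, let $\Pi_+=1-\Pi_-$, and put
\[
e(f)=\ip f{|D|^pf},\qquad m(f)=\ip f{|D|^p\Pi_-f}.
\]
For $\Lambda>0$, write $m_\Lambda=m(\E^{\I\Lambda\varphi})$ and $d_\Lambda=e(\E^{\I\Lambda\varphi})-\Lambda^p\int_0^Pv^p\dd x$. For $\tau>0$, define
\[
\cJ(\tau)=\tau^{1-s}\int_0^\infty\E^{-\tau t}t^{-s}\Delta(t)\dd t,\qquad \cL(\tau)=\int_0^\infty\frac{\Lambda^{-s}m_\Lambda}{\Lambda^2+\tau^2}\dd\Lambda .
\]
Note that $\Gamma(-p)=\Gamma(1-s)/(sp)>0$.

\begin{prop}[Fourier series-based representation]\label{prop:fourier}
Let $c_s=\Gamma(-p)\sin(\pi s/2)$. Then
\begin{equation}\label{eq:fourier}
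\int_0^\infty(1-\cos\Lambda t)\,\sigma\dd t=c_sd_\Lambda,\qquad \cJ(\tau)=\frac2{\Gamma(s)}\cL(\tau).
\end{equation}
\end{prop}

\begin{proof}
Let $z(\Lambda)=\int_0^\infty\E^{\I\Lambda t}\sigma\dd t=\int_0^\infty(\E^{\I\Lambda t}-1-\I\Lambda t)\sigma\dd t$. For $f=\E^{\I\Lambda\varphi}$ and $r>0$,
\[
\int_0^P\Big[\E^{\I\Lambda(\varphi(a+r)-\varphi(a))}-1-\I\Lambda\big(\varphi(a+r)-\varphi(a)\big)\Big]\dd a=\ip f{(\E^{\I rD}-1-\I rD)f}.
\]
Also $\int_0^\infty(\E^{\I\xi r}-1-\I\xi r)r^{-1-p}\dd r=\Gamma(-p)(-\I\xi)^p$. Hence \eqref{eq:euler} gives, for $\Lambda>0$,
\[
z(\Lambda)=\Gamma(-p)\big[\E^{-\I\pi p/2}(d_\Lambda-m_\Lambda)+\E^{\I\pi p/2}m_\Lambda\big].
\]
The real part is the first identity.

Next, $Y(\Lambda)=(-\I\Lambda)^{-p}z(\Lambda)$ is holomorphic in the upper half-plane and is $O(|\Lambda|^{-p})$. It is bounded near $0$, because $\sigma=O(t^{-2-s})$ at infinity. On the real axis, $Y(-\Lambda)=\overline{Y(\Lambda)}$, and $\Im Y(\Lambda)=-\Gamma(-p)\sin(\pi s)\Lambda^{-p}m_\Lambda$ for $\Lambda>0$. By Cauchy's formula,
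\[
Y(\I\tau)=\frac2\pi\int_0^\infty\frac{\Lambda\Im Y(\Lambda)}{\Lambda^2+\tau^2}\dd\Lambda=-\frac{2}{sp\,\Gamma(s)}\cL(\tau).
\]
On the other hand, $Y(\I\tau)=-\cJ(\tau)/(sp)$ by \eqref{eq:parts}.
\end{proof}

\begin{prop}[comparison of scales]\label{prop:scales}
We have $\Delta(t)\lesssim(1+t^2)\Delta(1)$ for all $t>0$.
\end{prop}

\begin{proof}
Superadditivity gives $\Delta(t)\le2\Delta(1)$ for $t\le1$. By \eqref{eq:fourier}, $\cJ(\tau/\lambda)\le\lambda^2\cJ(\tau)$ for $\lambda\ge1$. Splitting the integral defining $\cJ(6)$ at $t=1$, we get
\[
\cJ(6)\le C\Delta(1)+2\E^{-3}\cJ(3)\le C\Delta(1)+\tfrac12\cJ(6).
\]
So $\cJ(6)\lesssim\Delta(1)$. Since $H$ is non-decreasing, $\Delta(t)\lesssim\cJ(1/t)\le36t^2\cJ(6)$ for $t\ge1$.
\end{proof}

\section{Doubling inequality for the harmonics}\label{sec:doub}

For a phase $f$, let $F(y)=\E^{-y|D|}f$ be its harmonic extension to the upper half-plane. Then $|F|\le1$ and $|\nabla F|\lesssim1/y$. Put
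\[
L_f(y)=|D|\Pi_-F(y),\qquad \alpha(y)=\bar fF(y),\qquad q(f)=\int_0^\infty y^{-1-p}\|\Im\alpha(y)\|^2\dd y,
\]
and write $q_j=q(\E^{\I j\varphi})$. Directly from the definitions,
\begin{equation}\label{eq:L}
(\partial_y+D)F=-2L_f,\qquad|\bar\partial F|=|L_f|,\qquad\int_0^\infty y^{-s}\|L_f\|^2\dd y=2^{s-1}\Gamma(1-s)\,m(f).
\end{equation}

\begin{prop}[negative modes of a product]\label{prop:product}
For phases $f$ and $g$, we have $m(fg)\lesssim m(f)+m(g)$.
\end{prop}

\begin{proof}
Let $F$ and $G$ be the extensions, and let $W=(\partial_y+D)(FG)=-2(L_fG+FL_g)$. For a frequency $\xi<0$, we have $\widehat{fg}(\xi)=-\int_0^\infty\E^{-|\xi|y}\widehat W(\xi,y)\dd y$. The Cauchy--Schwarz inequality gives $|\xi|^p|\widehat{fg}(\xi)|^2\lesssim\int_0^\infty y^{-s}|\widehat W(\xi,y)|^2\dd y$. Sum over $\xi$ and use \eqref{eq:L}.
\end{proof}

Let $\tilde e(f)=e(f)-2p\,m(f)$ and $\kappa=1/\Gamma(-p)$, so that $cs\le\kappa\le Cs$. For holomorphic $F$, the sign in the next proposition is a case of the three-lines theorem. We need its explicit gain, and an error bound for general $F$.

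\begin{prop}[doubling inequality]\label{prop:doubling}
For every phase $f$,
\begin{equation}\label{eq:doubling}
2^p\tilde e(f)-\tilde e(f^2)=\kappa\,\big(2q(f)-\mathrm{Err}\big),\qquad|\mathrm{Err}|\lesssim m(f)+\sqrt{m(f)q(f)} .
\end{equation}
If $\Pi_-f=0$, then $\mathrm{Err}=0$ for all $0<s<1$.
\end{prop}

\begin{proof}
1. Let $g=f^2$, with extension $G$, and let $R=G-F^2$. Put $\nu_f(\beta)=\ip f{L_f(\beta)}$. Checking one frequency at a time, we see that
\[
\tilde e(f)=\kappa\int_0^\infty\beta^{-1-p}\big[\ip f{F(\beta)}-P+\beta\ip f{Df}+2\beta\nu_f(\beta)\big]\dd\beta .
\]
We have $\ip g{Dg}=2\ip f{Df}$, $\ip f{F(2\beta)}=\|\alpha(\beta)\|^2$ and $\ip g{F(\beta)^2}=\int_0^P\alpha(\beta)^2\dd x$. Since $|\alpha|^2-\Re\alpha^2=2(\Im\alpha)^2$, the identity in \eqref{eq:doubling} holds with
\[
\mathrm{Err}=\int_0^\infty\beta^{-1-p}\big[\Re\ip g{R(\beta)}-4\beta\nu_f(2\beta)+2\beta\nu_g(\beta)\big]\dd\beta .
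\]
Differentiating $t\mapsto\ip{G(\beta-t)}{F(t)^2}$ and using \eqref{eq:L}, we obtain
\[
\ip g{R(\beta)}=\int_0^\beta\Big[4\ip{\overline{F(t)}G(\beta-t)}{L_f(t)}-2\ip{L_g(\beta-t)}{F(t)^2}\Big]\dd t .
\]
Now $\ip{F(2\beta-t)}{L_f(t)}=\nu_f(2\beta)$ and $\ip{L_g(\beta-t)}{G(t)}=\nu_g(\beta)$. Therefore, with $Z=\overline{F(t)}G(\beta-t)-F(2\beta-t)$,
\begin{equation}\label{eq:err}
\mathrm{Err}=\Re\int_0^\infty\beta^{-1-p}\int_0^\beta\Big[4\ip Z{L_f(t)}+2\ip{L_g(\beta-t)}{R(t)}\Big]\dd t\dd\beta .
\end{equation}
If $\Pi_-f=0$, then $L_f=L_g=0$, and this vanishes.

2. Define
\[
S(\beta)=\int_0^\infty\min(1,\beta/y)\big(\|L_f(y)\|+\|L_g(y)\|\big)\dd y,\qquad T(\beta)=\|\Im\alpha(\beta)\|+S(\beta).
\]
The function $S$ is non-decreasing. By \eqref{eq:hardy}, \eqref{eq:L} and Proposition \ref{prop:product},
\begin{equation}\label{eq:S}
\int_0^\infty\beta^{-1-p}S(\beta)^2\dd\beta\lesssim m(f).
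\end{equation}
The bounded function $R$ vanishes at $y=0$, and $\nabla^2R=-8\,\partial F\,\bar\partial F$. Thus $\|\nabla^2R(y)\|\lesssim\|L_f(y)\|/y$. At frequency $\xi$, the Green function of the half-plane is $\frac12\int_{|t-y|}^{t+y}\E^{-r|\xi|}\dd r\le\min(t,y)$. Hence
\begin{equation}\label{eq:R}
\|R(t)\|\lesssim S(t).
\end{equation}

3. We claim that $A(t)=F(t)\overline{F(\beta-t)}$ satisfies
\begin{equation}\label{eq:A}
\|A(t)-\alpha(\beta)\|\lesssim T(\beta),\qquad0\le t\le\beta .
\end{equation}
Indeed, $A(0)=\overline{\alpha(\beta)}$, $A(\beta)=\alpha(\beta)$, and $\int_0^\beta\|(\partial_t+D)A\|\dd t\le4S(\beta)$ by \eqref{eq:L}. Solve forward in $t$ for the non-negative frequencies and backward for the negative ones. Up to errors of norm at most $4S(\beta)$,
\[
\Pi_+A(t)=\E^{-t|D|}\Pi_+A(0),\qquad\Pi_-A(t)=\E^{-(\beta-t)|D|}\Pi_-A(\beta).
\]
Take $t=\beta$ in the first relation and $t=0$ in the second. Since $\|A(0)-A(\beta)\|=2\|\Im\alpha(\beta)\|$, both $(1-\E^{-\beta|D|})\Pi_+A(0)$ and $(1-\E^{-\beta|D|})\Pi_-A(\beta)$ have norm $O(T(\beta))$. The multiplier $1-\E^{-t|\xi|}$ increases with $t$, so \eqref{eq:A} follows.

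4. By \eqref{eq:R} and the complex conjugate of \eqref{eq:A},
\[
\overline{F(t)}G(\beta-t)=\overline{\alpha(\beta)}F(\beta-t)+O(T(\beta))=f\,F(\beta-t)\overline{F(\beta)}+O(T(\beta))
\]
in $L^2$. Apply \eqref{eq:A} again, with $2\beta-t$ in place of $\beta$. Since $f\alpha(2\beta-t)=F(2\beta-t)$, we get $\|Z\|\lesssim T(\beta)+T(2\beta-t)$. Insert this and \eqref{eq:R} in \eqref{eq:err}. In the term containing $T(2\beta-t)$, substitute $\beta'=2\beta-t$, which satisfies $t\le\beta'\le2\beta$. We obtain
\[
|\mathrm{Err}|\lesssim\int_0^\infty\beta^{-1-p}S(\beta)T(\beta)\dd\beta .
\]
The Cauchy--Schwarz inequality and \eqref{eq:S} complete the proof.
\end{proof}

To iterate \eqref{eq:doubling}, we use the limit
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}k^{-p}\,\tilde e(\E^{\I k\varphi})=\int_0^Pv^p\dd x .
\end{equation}
Indeed, the spectral measure of $D/k$ in the vector $\E^{\I k\varphi}$ has moments $\ip1{(D/k+v)^n1}$, which tend to $\int_0^Pv^n\dd x$. So these measures converge weakly to the distribution of $v$, which has compact support in $(0,\infty)$. Their second moments are bounded and $p<2$, so \eqref{eq:limit} follows.

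\begin{prop}[lower bound for one harmonic]\label{prop:one}
For $J\ge2$, let
\[
\chi_j=\frac{J^2}{J^2+j^2},\qquad\cR=\sum_{j\ge1}\frac{\chi_jm_j}{j^2}+\cL(J).
\]
Then, for every integer $j\ge1$,
\begin{equation}\label{eq:one}
\sum_{n\ge0}2^{-np}m_{2^nj}\lesssim j^p\cR,\qquad d_j\ge2m_j+cs\sum_{n\ge0}2^{-np}q_{2^nj}-Cs\,j^p\cR .
\end{equation}
\end{prop}

\begin{proof}
The quantity $\cR$ is finite, since $m_j\le e(\E^{\I j\varphi})=O(j^p)$. Proposition \ref{prop:product} gives $m_k\lesssim m_\Lambda+m_{k-\Lambda}$ for $0<\Lambda<k$. Average over $\Lambda\in[k/4,3k/4]$, using integers if $2\le k\le J$ and real numbers if $k>J$. This yields
\[
\frac{m_k}{k^p}\lesssim\sum_{k/4\le k'\le k}\frac{\chi_{k'}m_{k'}}{k'^2}\quad(1\le k\le J),\qquad
\frac{m_k}{k^p}\lesssim\int_{k/4}^k\frac{\Lambda^{-s}m_\Lambda}{\Lambda^2+J^2}\dd\Lambda\quad(k>J).
\]
For $k=2^nj$, the intervals $[k/4,k]$ have bounded overlap. This proves the first estimate.

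By \eqref{eq:doubling}, $2^p\tilde e(f)-\tilde e(f^2)\ge\kappa(q(f)-Cm(f))$. Apply this to $f=\E^{\I2^nj\varphi}$, multiply by $2^{-(n+1)p}$ and sum over $n$. By \eqref{eq:limit}, the left side telescopes to $d_j-2p\,m_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
No positive power of $\E^{\I\varphi}$ has negative modes. So $\mathrm{Err}=0$ at each doubling, and the same telescoping gives $d_j\ge0$ for all $j\ge1$. By \eqref{eq:psi0} and \eqref{eq:fourier}, $-\int\psi_0\sigma=c_s\sum_jd_j/j^2\ge0$. We conclude by \eqref{eq:D}.
\end{proof}

\section{Coercivity of the doubling inequality}\label{sec:coer}

In this section, we show that $q$ and $m$ together control the Jensen gap.

\begin{prop}[coercivity]\label{prop:coer}
We have $\Delta(1)\lesssim s^{-2}\sum_{n\ge0}2^{-np}(q_{2^n}+m_{2^n})$.
\end{prop}

\begin{proof}
Replacing $\varphi$ by $k\varphi$ replaces $\Delta(t)$ by $k^p\Delta(t/k)$. Since $\Delta(0)=0$, it suffices to prove
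\begin{equation}\label{eq:half}
\Delta(1)-\Delta(\tfrac12)\lesssim s^{-2}(q_1+m_1).
\end{equation}
Let $f=\E^{\I\varphi}$. For an interval $I$ on which $\varphi$ increases by at most $1$, put
\[
\cE(I)=\int_I\int_0^{|I|}\big(y^{-1-p}|\Im\alpha|^2+y^{-s}|L_f|^2\big)\dd y\dd x .
\]

1. Let $0<r\le|I|$. Let $\psi$ be a smooth function with $|\psi|\lesssim r$ and $|\psi''|\lesssim1/r$, supported in an interval $W\subset I$ of length $r/3$ at distance at least $r/3$ from $\partial I$. We claim that
\begin{equation}\label{eq:test}
\Big|\int\varphi\,\psi''\dd x\Big|\lesssim r^{s/2}\cE(I)^{1/2}.
\end{equation}
From any point of the box $B=W\times[r/200,r/100]$, the set $\R\setminus I$ has harmonic measure below $0.02$. Hence $\Re\alpha\ge0.98\cos1-0.02>\frac12$ on $B$. So $\vartheta=\varphi(x)+\operatorname{Arg}\alpha$ is a smooth branch of $\arg F$ there, and
\[
|\operatorname{Arg}\alpha|\lesssim|\Im\alpha|,\qquad|\nabla^2\vartheta|\le4|\partial F||\bar\partial F|/|F|^2\lesssim|L_f|/r .
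\]
Let $\eta(y)$ be a fixed smooth probability density, rescaled to $[r/200,r/100]$. Then
\[
\int\varphi\,\psi''\dd x=\iint_B\varphi\,\nabla^2(\psi\eta)=\iint_B\psi\eta\,\nabla^2\vartheta-\iint_B\operatorname{Arg}\alpha\;\nabla^2(\psi\eta).
\]
This is $O\big(r^{-2}\iint_B(r|L_f|+|\Im\alpha|)\big)$, and the Cauchy--Schwarz inequality gives \eqref{eq:test}.

2. We use an averaged Taylor polynomial \cite{DS}. Let $\varrho$ be a fixed smooth probability density, rescaled to the middle third of $I$. For $x\in I$, put $U(t)=\int\varphi(x+t(z-x))\varrho(z)\dd z$. Then
\[
\varphi(x)=U(1)-U'(1)+\int_0^1tU''(t)\dd t,
\]
and $\bar\varphi(x)=U(1)-U'(1)$ is affine in $x$. Moreover, $t^2U''(t)=\int\varphi\psi''$ with $\psi$ as in step 1 and $r=t|I|$. Therefore
\begin{equation}\label{eq:affine}
\delta:=\sup_I|\varphi-\bar\varphi|\lesssim s^{-1}|I|^{s/2}\cE(I)^{1/2}.
\end{equation}

3. Let $r_\pm=|X(\theta\pm\frac12)-X(\theta)|$. The left side of \eqref{eq:half} is the $\theta$-integral of
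\[
\tfrac12(2r_+)^{-s}+\tfrac12(2r_-)^{-s}-(r_++r_-)^{-s}.
\]
Suppose that $r_+\le r_-$; the other case is symmetric. This expression is then at most $Cr_+^{-s}\min\{1,(r_-/r_+-1)^2\}$. Put $r'=\min(r_-,2r_+)$ and $I=[X(\theta)-r',X(\theta)+r_+]$. The slope $k$ of $\bar\varphi$ satisfies $kr_+\ge\frac12-2\delta$ and $kr'\le\frac12+2\delta$. If $\delta\le\frac1{16}$, it follows that $r'<2r_+$. Then $r'=r_-$ and $r_-/r_+-1\lesssim\delta$. So for any $\delta$ the expression is $O(r_+^{-s}\delta^2)$, which is $O(s^{-2}\cE(I))$ by \eqref{eq:affine}.

A point $x$ belongs to $I$ only if $|\varphi(x)-\theta|\le\frac12$. Integrating in $\theta$ and using \eqref{eq:L}, we obtain \eqref{eq:half}.
\end{proof}

\section{Contribution of the high harmonics}\label{sec:high}

After summation, the high harmonics test $\sigma$ against a periodic function. A bound in terms of $\int\rho^p$ would be easy, but it would not give the sharp constant. We need a bound that vanishes for the uniform density.

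\begin{prop}[oscillatory estimate]\label{prop:osc}
Let $\Omega$ be continuous and $2\pi$-periodic, with mean zero and $|\Omega|\le1$. Let $\omega\in C^1(0,\infty)$ vanish on $(0,1]$ and satisfy $|\omega|\le1$ and $|\omega'|\le1/t$. Then
\[
\Big|\int_0^\infty\Omega\,\omega\,t^{-p}H''\dd t\Big|\lesssim s^{-2}\Delta(1).
\]
\end{prop}

\begin{proof}
Write $\theta'=\theta+t$, $w_-=w(\theta)$, $w_+=w(\theta')$ and $\bar w=\ell/t$. By periodicity,
\[
H''(t)=-\int\partial_\theta\partial_{\theta'}\cG([\theta,\theta'])\dd\theta=-\frac{sp}t\int\bar w^{-s}\Big(\frac{w_-}{\bar w}-1\Big)\Big(\frac{w_+}{\bar w}-1\Big)\dd\theta .
\]
Let $C_k=[2\pi k,2\pi(k+1)]$. For $i\le k$, let $K_{ik}$ be the integral over $C_i\times C_k$ of
\[
K(\theta,\theta')=\Omega(t)\,\omega(t)\,t^{-2-s}\,\bar w^{-s}\Big(\frac{w_-}{\bar w}-1\Big)\Big(\frac{w_+}{\bar w}-1\Big),
\]
where $K=0$ for $t\le1$. We must show that $|\sum K_{ik}|\lesssim s^{-3}\Delta(1)$. The sum runs over pairs $(i,k)$ modulo the shift by $(M,M)$, and it converges absolutely. We may assume that $w$ is not constant.

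1. \emph{Local quantities.} Put
\[
\lambda_k=\int_{C_k}w,\qquad\gamma_k=\lambda_k^{-s/2},\qquad o_k=\frac1{\lambda_k}\int_{C_k}|w-w_{C_k}|,\qquad\eps_k^2=\cG(C_{k-1}\cup C_k\cup C_{k+1}).
\]
Let $\eps^*_k=\sup_{n\ge1}n^{-1}\sum_{|j-k|<n}\eps_j$. By \eqref{eq:max}, the monotonicity of $\cG$ and Proposition \ref{prop:scales},
\begin{equation}\label{eq:eps}
\sum_{k=1}^M(\eps_k^*)^2\lesssim\sum_{k=1}^M\eps_k^2\lesssim H(8\pi)\lesssim\Delta(1).
\end{equation}
We have $\cG(I)=w_I^{-s}\int_Ib(w/w_I)$, where $b(r)=r^{-s}-1+s(r-1)$. By convexity, $b(r)\ge(r^{-s/2}-1)^2$ and $b(r)\ge\frac s2(1-r)_+^2$. Apply the first bound to single cells and to triples, and the second to single cells. This gives
\begin{equation}\label{eq:local}
|\gamma_{k\pm1}-\gamma_k|\lesssim\eps_k,\qquad\gamma_ko_k\lesssim s^{-1/2}\eps_k .
\end{equation}
For a pair $(i,k)$, let $n=k-i+1$ and
\[
E=\frac{\sum_{j=i}^k\eps_j}{s\,\min_{i\le j\le k}\gamma_j}.
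\]
Call the pair \emph{regular} if $E\le c_0$, where $c_0$ is a small absolute constant. Enlarging an irregular pair keeps it irregular. By \eqref{eq:local}, an irregular pair satisfies
\begin{equation}\label{eq:irr}
\max_{i\le j\le k}\gamma_j\lesssim s^{-1}\sum_{j=i}^k\eps_j\le s^{-1}n\min(\eps_i^*,\eps_k^*).
\end{equation}

2. \emph{Regular pairs.} By \eqref{eq:local}, $\lambda_j/\lambda_i=1+O(E)$ and $o_j\lesssim E$ for $i\le j\le k$. Hence $\bar w=w_{C_i}(1+O(E))$ whenever $t\ge1$. We fix $c_0$ so that all these ratios lie in $[\frac12,2]$. For $n\le2$, we get $|K_{ik}|\lesssim\gamma_k^2E^2$ at once.

Let $n\ge3$, so that $t$ is comparable to $n$. Fix $\theta\in C_i$ and put $E_\theta=E+|w_-/w_{C_i}-1|$. Replacing $w_+$ by $w_{C_k}$ in the last factor of $K$ changes $\int_{C_k}K\dd\theta'$ by $O(n^{-2-s}\gamma_k^2E_\theta o_k)$. Since $\partial_{\theta'}\log\bar w=(w_+/\bar w-1)/t$, the oscillation of $\log\bar w$ on $C_k$ is $O(E/n)$. So after the replacement, the coefficient of $\Omega$ oscillates by $O(n^{-2-s}\gamma_k^2E_\theta E/n)$ on $C_k$. Now use that $\Omega$ has mean zero and $\int_{C_i}E_\theta\dd\theta\lesssim E$. Together with $E\lesssim n\eps_k^*/(s\gamma_k)$, this gives, for all $n\ge1$,
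\[
|K_{ik}|\lesssim n^{-2-s}\gamma_k^2E\,(o_k+E/n)\lesssim s^{-2}n^{-1-s}(\eps_k^*)^2 .
\]
The sum over $i$ is $O(s^{-3}(\eps_k^*)^2)$.

3. \emph{Irregular pairs with $n\le3$.} Here $|K|\lesssim\ell^{-s}(1+w_-/\ell)(1+w_+/\ell)$. Cut each cell into $20$ equal pieces. If $t\ge1$, a whole piece lies between the pieces containing $\theta$ and $\theta'$. Let $\ell_0$ be the integral of $w$ over that piece. By Jensen's inequality and \eqref{eq:irr},
\[
\ell_0^{-s}\lesssim\sum_{j=i}^k\int_{C_j}w^{-s}\lesssim\sum_{j=i}^k(\eps_j^2+\gamma_j^2)\lesssim s^{-2}(\eps_k^*)^2 .
\]
Write $\ell=\ell_0+r+r'$, with $|\mathrm dr|=w_-\dd\theta$ and $\mathrm dr'=w_+\dd\theta'$. We have
\begin{equation}\label{eq:triv}
\int_0^\infty\frac{\mathrm dr}{(\ell_0+r)^{1+s}}=\frac{\ell_0^{-s}}s,\qquad\int_0^\infty\!\!\int_0^\infty\frac{\mathrm dr\dd r'}{(\ell_0+r+r')^{2+s}}\le\frac{\ell_0^{-s}}s .
\end{equation}
Thus $|K_{ik}|\lesssim s^{-3}(\eps_k^*)^2$.

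4. \emph{Irregular pairs with $n\ge4$.} For fixed $i$, these are the pairs with $k\ge k_0$, for some $k_0\ge i+3$. Put
\[
n_0=k_0-i+1,\qquad\ell_0=\lambda_{i+1}+\dots+\lambda_{k_0-1},\qquad\mu=\min(1,\lambda_i/\ell_0).
\]
Either $n_0=4$ or $(i,k_0-1)$ is regular. In both cases $\mu\lesssim1/n_0$. Since $\ell_0^{-s/2}\le\gamma_{i+1}$, \eqref{eq:irr} gives
\begin{equation}\label{eq:far}
(\mu+1/n_0)\,\ell_0^{-s/2}\lesssim s^{-1}\eps_i^* .
\end{equation}
The mirror statement holds for fixed $k$, with $\mu=\min(1,\lambda_k/\ell_0)$ and $\eps_k^*$ on the right. We expand
\[
K=\Omega\,\omega\,\big[t^{-2}\ell^{-s}-t^{-1}w_-\ell^{-1-s}-t^{-1}w_+\ell^{-1-s}+w_-w_+\ell^{-2-s}\big]
\]
and sum each of the four terms separately.

For the first two terms, fix $\theta\in C_i$ and integrate over $\theta'\ge2\pi k_0$. There $t\gtrsim n_0$ and $\ell\ge\ell_0+r$, where $r=X(2\pi(i+1))-X(\theta)$. The primitive of $\Omega$ is bounded, so each integral is bounded by a multiple of the total variation of the coefficient of $\Omega$. As $\ell$ is monotone, these variations are $O(n_0^{-2}\ell_0^{-s})$ and $O(n_0^{-1}w_-(\ell_0+r)^{-1-s})$. After integration over $C_i$, the two terms contribute at most
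\[
C\big(n_0^{-2}+s^{-1}\mu\,n_0^{-1}\big)\ell_0^{-s}\lesssim s^{-3}(\eps_i^*)^2 .
\]
The third term is the mirror image of the second.

For the fourth term, fix $k$ and use the mirror quantities. If $\lambda_k>\ell_0$, then $\mu=1$, and \eqref{eq:triv} and \eqref{eq:far} give the bound $Cs^{-3}(\eps_k^*)^2$. Otherwise let $r=X(2\pi k)-X(\theta)\ge\ell_0$. Replace $w_+$ by $w_{C_k}$ and use the mean zero of $\Omega$ to get
\[
\Big|\int_{C_k}\Omega\,\omega\,w_+\ell^{-2-s}\dd\theta'\Big|\lesssim\lambda_kr^{-2-s}(o_k+\mu+1/n_0).
\]
Integration against $w_-\dd\theta=|\mathrm dr|$ yields $C\mu\,\ell_0^{-s}(o_k+\mu+1/n_0)$. In this case $\ell_0^{-s/2}\le\gamma_k$. So \eqref{eq:local} and \eqref{eq:far} bound the result by $Cs^{-2}(\eps_k^*)^2$.

Summing steps 2--4 over a period and using \eqref{eq:eps} completes the proof.
\end{proof}

\begin{prop}[high harmonics]\label{prop:high}
For $J\ge2$, let $\psi_2(t)=\sum_{k\in\Z\setminus\{0\}}\big(\E^{-J|t-2\pi k|}-\E^{-2\pi J|k|}\big)$. Then
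\[
\Big|\int_0^\infty\psi_2\sigma\dd t\Big|\lesssim s^{-3}\Delta(1).
\]
\end{prop}

\begin{proof}
For $t\ge0$, we have $\psi_2=\Omega+b_0-\E^{-Jt}$. Here $\Omega$ is $2\pi$-periodic with mean zero, $b_0$ is a constant, and both are bounded uniformly in $J$. Fix a smooth function $\omega$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then
\[
\psi_3:=\psi_2-\omega\Omega=(1-\omega)\psi_2+\omega\,(b_0-\E^{-Jt})
\]
is smooth, and $|\psi_3''|\lesssim\E^{-t/2}$ uniformly in $J$. By \eqref{eq:parts} and Proposition \ref{prop:scales}, $|\int\psi_3\sigma|\lesssim s^{-1}\Delta(1)$.

By \eqref{eq:sigma},
\[
-sp\int\omega\Omega\,\sigma\dd t=\int\omega\Omega\,\big[t^{-p}H''-2p\,t^{-p-1}H'+p(p+1)t^{-p-2}H\big]\dd t .
\]
In the last two terms, integrate by parts once, replacing $\Omega$ by its periodic primitive of mean zero. There are no boundary terms, because $H=O(t)$ and $H'=O(1)$. The two resulting terms that contain $H''$ are $O(s^{-2}\Delta(1))$ by Proposition \ref{prop:osc}. Since $H'\ge0$ and $H\lesssim t^3\Delta(1)$ for $t\ge1$, the others are bounded by
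\[
C\int_1^\infty\big(t^{-p-2}H'+t^{-p-3}H\big)\dd t\lesssim\int_1^\infty t^{-p-3}H\dd t\lesssim s^{-1}\Delta(1).\qedhere
\]
\end{proof}

\section{The sharp constant}\label{sec:end}

We now split the harmonics at $J$ and combine the estimates.

\begin{proof}[Proof of Theorem \ref{thm:EM}]
We have $j^{-2}=\chi_jj^{-2}+(J^2+j^2)^{-1}$. By Poisson summation,
\[
\sum_{j\ge1}\frac{\cos jt}{J^2+j^2}=\frac\pi{2J}\sum_{k\in\Z}\E^{-J|t-2\pi k|}-\frac1{2J^2}.
\]
Thus \eqref{eq:psi0} becomes
\[
\psi_0=-\sum_{j\ge1}\chi_j\frac{1-\cos jt}{j^2}+\frac\pi2\psi_1+\frac\pi{2J}\psi_2,\qquad\psi_1(t)=t-\frac{1-\E^{-Jt}}J .
\]
By \eqref{eq:parts}, $\int\psi_1\sigma=-J^s\cJ(J)/(sp)$. Using \eqref{eq:D} and \eqref{eq:fourier}, we arrive at the identity
\begin{equation}\label{eq:master}
\frac{2\pi^2}{sp}\,\cD[\rho]=c_s\sum_{j\ge1}\frac{\chi_jd_j}{j^2}+\frac{\pi J^s}{p\,\Gamma(p)}\,\cL(J)-\frac\pi{2J}\int_0^\infty\psi_2\sigma\dd t .
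\end{equation}

Note that $c\le c_s\le C$, $\chi_1\ge\frac12$ and $\sum_j\chi_jj^{s-1}\lesssim J^s\log J$. Let $\cQ=\sum_{n\ge0}2^{-np}q_{2^n}$, which is finite by \eqref{eq:one}. By Proposition \ref{prop:one}, the first two terms on the right of \eqref{eq:master} add up to at least
\[
c\,(\cR+s\cQ)-Cs\,J^s(\log J)\,\cR .
\]
Propositions \ref{prop:coer} and \ref{prop:one} give $\Delta(1)\lesssim s^{-2}(\cQ+\cR)$. By Proposition \ref{prop:high}, the last term of \eqref{eq:master} is therefore at least $-Cs^{-5}J^{-1}(\cQ+\cR)$.

Choose $J=s^{-7}$. As $s\to0$, we have $sJ^s\log J\to0$, while $s^{-5}J^{-1}=s^2$. Hence there is an absolute constant $s_0>0$ such that, for $s\le s_0$,
\[
\cD[\rho]\gtrsim s\,(\cR+s\cQ)\gtrsim s^4\Delta(1)\ge0 .
\]
If $\Delta(1)=0$, then $w$ is constant on every interval of length one, so $\rho$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LO}]
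1. By \eqref{eq:state}, it suffices to show that every non-negative $\rho\in L^1\cap L^p$ satisfies
\begin{equation}\label{eq:line}
\frac{sp}2\iint_{a<b}\frac{\Psi\big(\int_a^b\rho\big)}{(b-a)^{2+s}}\dd a\dd b\le|\zeta(s)|\int_\R\rho^p\dd x .
\end{equation}
By Fatou's lemma, we may assume that $\rho$ is smooth with compact support. For large $P$, let $\rho_P=\sum_{n\in\Z}\rho(\cdot+nP)+\delta_P$, where $\delta_P\in(0,1/P]$ makes the mass per period an integer. Then $\rho_P\ge\rho$, and $\rho_P$ satisfies Assumption \ref{as}. Recall that $\Psi$ is non-decreasing. By Theorem \ref{thm:EM} and \eqref{eq:D}, the part of the left side of \eqref{eq:line} with $|a|<P/2$ is at most $|\zeta(s)|\int_{-P/2}^{P/2}\rho_P^p$. Letting $P\to\infty$ gives \eqref{eq:line}, and hence \eqref{eq:LO}.

2. For sharpness, take $x_i=i-1+U$ for $1\le i\le N$, with $U$ uniform on $[0,1]$. The density is the indicator function of $[0,N]$, and
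\[
E_{\rm ind}=\sum_{k=1}^{N-1}\frac{N-k}{k^s}-\int_0^N\frac{N-t}{t^s}\dd t=\int_0^N\Big(\sum_{1\le k\le T}k^{-s}-\int_0^Tt^{-s}\dd t\Big)\dd T=N\zeta(s)+o(N).
\]
Together with \eqref{eq:LO}, this gives $e_{\rm UEG}(s,1)=\zeta(s)$ and $c_{\rm LO}(s,1)=|\zeta(s)|$.
\end{proof}

\begin{rmk}
Beyond the restriction $s\le\frac12$, the smallness of $s$ is used only to absorb the error terms in \eqref{eq:master}. By Theorem \ref{thm:inner}, a periodic counterexample for larger $s$ would need negative Fourier modes in $\E^{2\pi\I h}$.
\end{rmk}

\appendix
\section{Hardy's inequality and the maximal inequality}

We use two classical results; see \cite[Appendix A and Chapter I]{Stein}. For $1\le p\le\frac32$ and measurable $k\ge0$, Hardy's two inequalities give
\begin{equation}\label{eq:hardy}
\int_0^\infty\beta^{-1-p}\Big(\int_0^\infty\min(1,\beta/y)\,k(y)\dd y\Big)^2\dd\beta\le C\int_0^\infty y^{1-p}k(y)^2\dd y .
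\end{equation}
For a non-negative $M$-periodic sequence $(\eps_j)$, the Hardy--Littlewood maximal theorem gives
\begin{equation}\label{eq:max}
\sum_{k=1}^M\Big(\sup_{n\ge1}\frac1n\sum_{|j-k|<n}\eps_j\Big)^2\le C\sum_{k=1}^M\eps_k^2 .
\end{equation}
Both constants are absolute.

\end{document}
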